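\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\m}{{\mathbf m}}
\newcommand{\ch}{{\mathfrak c}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}

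\begin{document}
\title[Lattice points in algebraic polytopes]{Bernoulli series, small divisors, and lattice points in algebraic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponent of the error term in the lattice point problem
for simple polytopes with prescribed algebraic facet normals. It is given
by a closed formula, and its possible values are exactly the nonnegative
rational numbers. We also determine the exponent for a finer expansion,
built from multiple Bernoulli series, whose first case is the
Hardy--Littlewood formula for right triangles.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Let $\Lambda$ be a lattice in a real vector space $V$ of dimension $d$, and
normalize volume so that $\Lambda$ has covolume $1$. Write $U$ for the dual
space and $\Gamma\subset U$ for the dual lattice. A subspace of $U$ is
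\textit{rational} if it is spanned by elements of $\Gamma$. For a convex
polytope $P\subset V$ of dimension $d$, a real number $t\geq1$ and $x\in V$, put
\[
D_P(t,x)=\#\big((tP+x)\cap\Lambda\big)-t^d\vol(P).
\]
We say that $P$ is \textit{algebraic} if its facets have normal vectors
with real algebraic coordinates in a basis of $\Gamma$. Nothing is assumed
about the positions of the facets. The problem treated here is to find the
order of growth of $D_P$ for algebraic $P$.

\medskip

The question goes back to Hardy and Littlewood \cite{HL} and Ostrowski
\cite{Os}, who studied right triangles. Combined with Roth's theorem, their
work gives
\begin{equation}\label{HLformula}
\#\{x\in\Z_{\geq0}^2:\ w_1x_1+w_2x_2\leq t\}
=\frac{t^2}{2w_1w_2}+\frac{t}{2w_1}+\frac{t}{2w_2}+O(t^\eps)
\end{equation}
when $w_1/w_2$ is algebraic and irrational.

In higher dimension, Spencer \cite{Sp} treated almost all orthogonal
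simplices $\{x_j\geq0,\ \sum w_jx_j\leq t\}$. Skriganov \cite{Sk1} proved
that $D_P=O((\log t)^{d-1+\eps})$ for almost every lattice. Using Schmidt's
theorem, he also obtained $O(t^\eps)$ for algebraic polytopes subject to
conditions of linear independence over $\Q$. Borda \cite{Bo} found a
polynomial main term for orthogonal simplices and cross-polytopes with
linearly independent algebraic weights, with error
$O(t^{(d-1)(d-2)/(2d-3)+\eps})$. Recently Skriganov \cite{Sk2} extended
(\ref{HLformula}) to orthogonal simplices of every dimension, bounding the
error through multiplicative Diophantine properties of the ratios
$w_l/w_j$. To our knowledge the order of $D_P$ was not known for general
algebraic polytopes, nor even for general algebraic simplices.

\medskip

For a face $F\neq P$, let $U_F\subset U$ be the space of linear forms that are
constant on $F$. Define
\begin{equation}\label{omega}
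\omega(P)=\max_{F,\,S}\left(d-\frac{\dim U_F\cdot\dim S}{\dim(S\cap U_F)}\right),
\end{equation}
where $S$ runs over the rational subspaces with $S\cap U_F\neq0$. Taking for
$F$ a vertex shows that $\omega(P)\geq0$.

\begin{theorem}\label{T:main}
Let $P$ be an algebraic polytope.

(a) For every $\eps>0$ we have $\sup_x|D_P(t,x)|=O(t^{\omega(P)+\eps})$.

(b) Suppose that $P$ is simple. For almost every polytope $P'$ with the same
normal fan as $P$,
\[\limsup_{t\to\infty}\frac{\log|D_{P'}(t,0)|}{\log t}=\omega(P).\]

(c) If $P$ is a simplex, then
$\sup_{T\leq t\leq 2T}\sup_x|D_P(t,x)|=T^{\omega(P)+o(1)}$ as $T\to\infty$.
\end{theorem}

Thus, for a simple algebraic $P$, the bound $O(t^\eps)$ holds for all
polytopes with the normal fan of $P$ exactly when
$\dim(S\cap U_F)/\dim S\leq \dim U_F/d$ for all $F$ and all rational
$S\neq0$. The exponent is an integer if $d\leq4$. In dimension $5$ there is
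an algebraic simplex with $\omega=1/2$, and every nonnegative rational
number is the exponent of some algebraic simplex (Proposition \ref{P:spectrum}).

\medskip

Formula (\ref{HLformula}) says more than Theorem \ref{T:main}, since its
main term goes beyond the volume. To find the corresponding main term in
general we use the idea behind the Euler--MacLaurin formula of Boysal and
Vergne \cite{BV}. They sort the terms of the Poisson formula according to
which vectors of a given rational list they annihilate, and each class then
sums to a multiple Bernoulli series. We sort the terms in the same way by
the edges of a simple polytope, which are no longer rational. Some faces,
which we call tame, still give multiple Bernoulli series. Their
contributions add up to a piecewise polynomial function $E$ of the support
numbers, and the wall crossing formula of \cite{BV} locates its
discontinuities. The other faces give series with small divisors.

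Let $N(b)$ be the number of lattice points in the polytope with support
numbers $b$. Let $\ch$ be the open cone of all $b$ that give a fixed simple
normal fan.

\begin{theorem}\label{T:second}
Suppose that the facet normals are algebraic and are not all proportional to
elements of $\Gamma$. There is a rational number $\beta\geq0$, given by the
linear program of Definition \ref{D:beta}, such that
\[\sup_{b\in TK}|N(b)-E(b)|=T^{\beta+o(1)}\]
for every compact $K\subset\ch$ with nonempty interior. For almost every $b\in\ch$,
\[\limsup_{t\to\infty}\frac{\log|N(tb)-E(tb)|}{\log t}=\beta.\]
\end{theorem}

For instance, take an orthogonal simplex whose algebraic weights span a
$\Q$-vector space of dimension $k\geq2$. Then the main term is a polynomial
and the error exponent is exactly $d-k$ (Corollary \ref{C:simplex}).

For rational polytopes, formulae expressing $N$ through derivatives of the
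volume are due to Khovanskii--Pukhlikov \cite{KP} and Brion--Vergne
\cite{BrV}. Expansions of the Poisson sum along the faces of a real polytope
appear in Diaz--Le--Robins \cite{DLR}.

\medskip

Sections \ref{S:series} to \ref{S:order} allow arbitrary real normals. There
we show that the remainder has the size of its worst small divisor, up to a
factor $(\log T)^d$ (Theorem \ref{T:order}). In Section \ref{S:alg} we
compute that size for algebraic normals by means of the subspace theorem.
Section \ref{S:ex} contains the examples.

Three limitations should be noted. The constants in the algebraic case are
ineffective. For polytopes that are not simple we prove only the upper
bound. Finally, we do not describe the exceptional null sets in the two
theorems above.

\section*{List of Notations}
\[\begin{array}{ll}
\e(s) & e^{2i\pi s}.\\
u_1,\dots,u_n & \mbox{the facet normals, elements of $U$.}\\
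P(b),\ N(b) & \mbox{the polytope with support numbers $b$, and $\#(P(b)\cap\Lambda)$.}\\
\Sigma & \mbox{the sets $I$ indexing faces; $\sigma,\tau$ index vertices.}\\
U_I,\ \Gamma_I & \mbox{the span of the $u_j$, $j\in I$, and its intersection with $\Gamma$.}\\
\xi^\sigma_j & \mbox{the coordinates of $\xi\in U$ in the basis $(u_j)_{j\in\sigma}$.}\\
\CT & \mbox{a family of tame faces.}\\
\CU_\sigma & \mbox{the union of the $U_I$ with $I\in\CT$, $I\subset\sigma$.}\\
E,\ R & \mbox{the main term (\ref{E}) and the remainder $N-E$.}\\
\mu_\sigma,\ M & \mbox{sizes of small divisors, see (\ref{mu}).}\\
c,\ C & \mbox{positive constants independent of $T$ and $\gamma$.}
\end{array}\]

\section{Bernoulli series attached to the faces}\label{S:series}

Let $u_1,\dots,u_n\in U$ be the outer normals of a simple polytope, and put
\[P(b)=\{v\in V:\ \la u_j,v\ra\leq b_j,\ 1\leq j\leq n\}.\]
Let $\Sigma$ be the collection of sets $I\subset\{1,\dots,n\}$, the empty set
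included, such that the facets indexed by $I$ have a common point. Its maximal
elements have $d$ elements and are called \textit{vertices}. The $b$ for which
$P(b)$ is simple with this same $\Sigma$ form an open convex cone $\ch$.
On $\ch$ the volume $\vol(b)$ of $P(b)$ is a homogeneous polynomial of degree
$d$. With $\iota(x)=(\la u_j,x\ra)_j$, we have $P(b)+x=P(b+\iota(x))$.

For $I\in\Sigma$, each $\gamma\in\Gamma_I$ is uniquely written
$\sum_{j\in I}\gamma_ju_j$. Let $\Gamma_I^{\reg}$ be the set where all the
$\gamma_j$ are nonzero. For a vertex $\sigma$ put
$\supp_\sigma\gamma=\{j\in\sigma:\gamma^\sigma_j\neq0\}$. Then
\begin{equation}\label{partition}
\supp_\sigma\gamma=I\quad\Longleftrightarrow\quad
I\subset\sigma\ \mbox{ and }\ \gamma\in\Gamma_I^{\reg}.
\end{equation}

\begin{definition}
The set $I\in\Sigma$ is \textit{tame} if, for each $j\in I$, the group
$\{\gamma_j:\gamma\in\Gamma_I\}$ is discrete in $\R$. For such $I$ and
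$\m\in\Z_{>0}^I$ we put
\[B_{I,\m}(b)=\sum_{\gamma\in\Gamma_I^{\reg}}
\frac{\e(\sum_{j\in I}\gamma_jb_j)}{\prod_{j\in I}(2i\pi\gamma_j)^{m_j}}.\]
\end{definition}

A subset of a tame set is tame, and $B_{\emptyset}=1$. The nonzero coordinates
of elements of the groups $\Gamma_I$, with $I$ tame, are bounded below in
absolute value by a constant $c_0>0$.

\medskip

We recall what we need about multiple Bernoulli series. Let $\Phi$ be a list of nonzero
vectors in a lattice $\Lambda'$, spanning $\Lambda'\otimes\R$. Let
\[\CB(\Phi,\Lambda')(y)=\sum_\gamma\frac{\e(\la\gamma,y\ra)}{\prod_{\phi\in\Phi}2i\pi\la\gamma,\phi\ra},\]
the sum being over the $\gamma$ in the dual lattice for which the denominator is
not zero. A \textit{wall} is a $\Lambda'$-translate of a hyperplane $W$ spanned
by elements of $\Phi$. The following facts are proved in \cite{BV}, in the
sections on piecewise polynomial behavior and on wall crossing. For the first,
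see also Szenes \cite{Sz}.

$\bullet$ $\CB(\Phi,\Lambda')$ is a bounded periodic function, polynomial on each
component of the complement of the walls.

$\bullet$ If at least two elements of the list $\Phi$ lie outside $W$, the polynomials
on the two sides of a wall parallel to $W$ agree on that wall.

\medskip

Call an index $j$ \textit{rational} if $\R u_j\cap\Gamma\neq0$; the group
$\la u_j,\Lambda\ra$ is then discrete. A \textit{cell} is a subset of $\R^n$
obtained by requiring, for each rational $j$, that $b_j\in[s,s')$, where
$s<s'$ are consecutive elements of $\la u_j,\Lambda\ra$.

\begin{lemma}\label{L:lip}
For $I$ tame, $B_{I,\m}$ is a bounded piecewise polynomial function. It is
Lipschitz on the interior of each cell, with a constant independent of the cell.
\end{lemma}

\begin{proof}
We may assume that $I$ and $\Gamma_I^{\reg}$ are nonempty. Write
$\gamma_j=c_j\la\gamma,\phi_j\ra$ with $c_j\neq0$ and
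$\phi_j\in\Lambda'=\operatorname{Hom}(\Gamma_I,\Z)$. The coordinates have no common
nontrivial zero on $U_I$, so the $\phi_j$ span $\Lambda'\otimes\R$. If $\Phi$
contains $\phi_j$ repeated $m_j$ times, then
\[B_{I,\m}(b)=\prod_j c_j^{-m_j}\cdot\CB(\Phi,\Lambda')\Big(\sum_jc_jb_j\phi_j\Big).\]
A jump can occur only across a wall whose direction $W$ contains all the
$\phi_l$ except one, say $\phi_j$. The primitive equation $\gamma\in\Gamma_I$ of
$W$ is then $\gamma_ju_j$, and it is primitive in $\Gamma$. So $j$ is rational, and the
walls parallel to $W$ are given by $\gamma_jb_j\in\Z$, that is, by
$b_j\in\la u_j,\Lambda\ra$. Inside a cell the function is therefore continuous.
Its gradient is bounded by periodicity.
\end{proof}

We define $B_{I,\m}$ at every point by extending it continuously to each cell.

\medskip

Fix a family $\CT$ of tame sets which contains $\emptyset$ and is closed under taking
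subsets. With $\partial^\m=\prod_{j\in I}(\partial/\partial b_j)^{m_j}$, put
\begin{equation}\label{E}
E(b)=\sum_{I\in\CT}\ \sum_{\m\in\Z_{>0}^I}(-1)^{|\m|-|I|}\,\partial^\m\vol(b)\,B_{I,\m}(b),
\qquad R(b)=N(b)-E(b).
\end{equation}
The sum is finite. Theorem \ref{T:main} concerns $\CT=\{\emptyset\}$, for which $E=\vol$.
Theorem \ref{T:second} concerns the family of all tame sets.

\begin{example}
For $\Lambda=\Z$ and $P(b)=[-b_2,b_1]$, every set is tame. With all of them in $\CT$ we get
$E(b)=b_1+b_2+(\frac12-\{b_1\})+(\frac12-\{b_2\})$, which equals $N(b)$.
\end{example}

From now on we assume that some vertex is not in $\CT$. This holds for
$\CT=\{\emptyset\}$. It holds for every $\CT$ when some index is not rational,
because all the elements of a tame vertex are rational indices.

\section{An Euler--MacLaurin formula}\label{S:EM}

Let $v_\sigma(b)$ be the vertex of $P(b)$ indexed by $\sigma$, so that
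$\la\xi,v_\sigma(b)\ra=\sum_{j\in\sigma}\xi_j^\sigma b_j$. Let $D_\sigma$ be the absolute
value of the determinant of $(u_j)_{j\in\sigma}$ in a basis of $\Gamma$. Brion's
formula \cite{Br}, which holds for real polytopes \cite{Ba}, is the identity of
meromorphic functions of $\xi$
\begin{equation}\label{brion}
\widehat P(b,\xi):=\int_{P(b)}\e(\la\xi,v\ra)\,dv=\sum_\sigma G_\sigma(b,\xi),\qquad
G_\sigma(b,\xi)=\frac{\e(\la\xi,v_\sigma(b)\ra)}{D_\sigma\prod_{j\in\sigma}2i\pi\xi^\sigma_j}.
\end{equation}
Note that $G_\sigma$ depends only on the $b_j$ with $j\in\sigma$.

For $b\in\ch$, the function $x\mapsto R(b+\iota(x))$ is bounded and
$\Lambda$-periodic. We denote its Fourier series by $\sum_{\gamma\in\Gamma}R_\gamma(b)\e(\la\gamma,x\ra)$.
The set $\CU_\sigma$ consists of the vectors whose support at $\sigma$ belongs to
$\CT$. Put
\begin{equation}\label{mu}
\mu_\sigma(T,\gamma)=\prod_{j\in\sigma}\min\big(T,|\gamma_j^\sigma|^{-1}\big),\qquad
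M(T)=\max_\sigma\ \max_{\gamma\in\Gamma\setminus\CU_\sigma}\mu_\sigma(T,\gamma).
\end{equation}
By our assumption on $\CT$, we have $c\leq M(T)\leq T^d$ for $T\geq1$.

Fix $\eta\in U$ such that all the $\eta_j^\sigma$ are nonzero.

\begin{proposition}\label{P:contour}
For $T$ large and $\gamma\in\Gamma$, there is a radius $\varrho\in[1/T,C/T]$ with the
following properties.

(a) For every $b\in\ch$,
\begin{equation}\label{contour}
R_\gamma(b)=\sum_{\sigma:\ \gamma\notin\CU_\sigma}\ \oint_{|z|=\varrho}G_\sigma(b,\gamma+z\eta)\,\frac{dz}{2i\pi z}.
\end{equation}

(b) On the circle $|z|=\varrho$ we have
$|\gamma_j^\sigma+z\eta_j^\sigma|\geq c\max(1/T,|\gamma_j^\sigma|)$ for all $\sigma$ and $j\in\sigma$.
In particular $G_\sigma(b,\gamma+z\eta)=O(\mu_\sigma(T,\gamma))$ when $|b|=O(T)$.
\end{proposition}

\begin{proof}
The number of points $-\gamma_j^\sigma/\eta_j^\sigma$ is bounded. So for some
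bounded $l\geq0$, none of them has modulus between $\varrho/2$ and $2\varrho$,
where $\varrho=4^l/T$. This gives (b).

The Fourier coefficient of $x\mapsto N(b+\iota(x))$ at $\gamma$ is
$\widehat P(b,\gamma)$. As $\widehat P$ is entire in $\xi$, this coefficient is the sum over
all vertices of the integrals in (\ref{contour}). By (\ref{partition}), the
vertices with $\gamma\in\CU_\sigma$ fall into disjoint classes
$\{\sigma\supset I\}$, one for each $I\in\CT$ with $\gamma\in\Gamma_I^{\reg}$.

Fix such an $I$. For $\sigma\supset I$ and $j\in I$ we have $|\gamma_j|\geq c_0$, while
$\partial/\partial b_j$ acts on $G_\sigma(b,z\eta)$ as multiplication by
$2i\pi z\eta_j^\sigma$. Expanding geometric series on the circle, we obtain
\begin{align*}
G_\sigma(b,\gamma+z\eta)
&=\e\Big(\sum_{j\in I}\gamma_jb_j\Big)\prod_{j\in I}\frac{z\eta_j^\sigma}{\gamma_j+z\eta_j^\sigma}\ G_\sigma(b,z\eta)\\
&=\e\Big(\sum_{j\in I}\gamma_jb_j\Big)\sum_{\m\in\Z_{>0}^I}
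\frac{(-1)^{|\m|-|I|}}{\prod_{j\in I}(2i\pi\gamma_j)^{m_j}}\ \partial^\m G_\sigma(b,z\eta).
\end{align*}
The operator $\partial^\m$ kills $G_\tau$ when $\tau\not\supset I$. Hence
$\sum_{\sigma\supset I}\partial^\m G_\sigma(b,z\eta)=\partial^\m\widehat P(b,z\eta)$,
whose mean value on the circle is $\partial^\m\vol(b)$. Since $\partial^\m\vol$ is invariant
under translation by $\iota(x)$, the class of $I$ contributes exactly the Fourier
coefficient at $\gamma$ of the terms indexed by $I$ in (\ref{E}). Subtracting these
contributions gives (a).
\end{proof}

\section{Small divisors}\label{S:small}

In this section we fix a vertex $\sigma$ and omit it from the coordinates.
For $r=(r_j)_{j\in\sigma}$, let
\[\Pi(r)=\{\xi\in U:\ |\xi_j|\leq r_j\mbox{ for all }j\in\sigma\},\qquad
\nu(r)=\#\big(\Pi(r)\cap\Gamma\setminus\CU_\sigma\big).\]
The next lemma says that all the small divisors in a box, taken together, weigh
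no more than a single one.

\begin{lemma}\label{L:box}
If $T$ is large and all $r_j\geq1/T$, then $\nu(r)\leq C\,M(T)\prod_jr_j$.
\end{lemma}

\begin{proof}
We prove the following statement by induction on $J\subset\sigma$: for every
$A$, the inequality holds for the boxes with $r_j\leq A$ for $j\notin J$, with a
constant depending on $A$. The lemma is the case $J=\sigma$. There are two cases.

\medskip

$\bullet$ Suppose that some nonzero $\theta\in\Gamma\cap\CU_\sigma$ has support in
$J$. Fix one, depending only on $J$. Let $q$ be the minimum of $r_j/|\theta_j|$
over the support of $\theta$, attained at $j=l$. If $q\leq1$, then $r_l$ is bounded and
the statement for $J\setminus\{l\}$ applies.

Assume $q>1$ and put $L=|\CT|$. Let $\gamma$ be counted by $\nu(r)$. The
progression $\gamma+\Z\theta$ meets each of the subspaces composing $\CU_\sigma$ at most once,
since otherwise that subspace would contain $\gamma$. Start at the integer
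nearest to $-\gamma_l/\theta_l$ and try $L+1$ consecutive integers $k$. We find
$\gamma'=\gamma+k\theta\notin\CU_\sigma$ with $|k|\leq(L+2)q$ and
$|\gamma'_l|\leq(L+1)|\theta_l|$. Thus $\gamma'\in\Pi(r')$, where
\[r'_l=(L+1)|\theta_l|=(L+1)r_l/q,\qquad r'_j=(L+3)r_j\quad(j\neq l).\]
Each $\gamma'$ comes from at most $2q+1$ points $\gamma$. Therefore
$\nu(r)\leq3q\,\nu(r')$, and $\prod r'_j\leq Cq^{-1}\prod r_j$. Since $r'_l$ is
bounded, the statement for $J\setminus\{l\}$ finishes this case.

\medskip

$\bullet$ Suppose that there is no such $\theta$. This includes the case $J=\emptyset$.
For $I\in\CT$ with $I\subset\sigma$, an element of $\Gamma_I$ is then determined by
its coordinates outside $J$, and these lie in discrete groups. Hence $\Pi(2r)$
contains at most $C_1=C_1(A)$ points of $\Gamma\cap\CU_\sigma$, where $C_1\geq1$.

If $\nu(r)\geq1$, then $M(T)\geq\prod r_j^{-1}$. So we may assume $\nu(r)>C_1$.
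For $s\geq1/T$, cut the $j$-th side of $\Pi(r)$ into $p_j=\lceil r_j/s\rceil$
equal parts. When $s=1/T$, each small box holds at most one lattice point, so
$\prod p_j\geq\nu(r)$. When $s$ is large, $\prod p_j=1$. Doubling $s$ divides
$\prod p_j$ by at most $2^d$, so we can choose $s$ with
\[2^{-d}\nu(r)/C_1\leq\prod_jp_j<\nu(r)/C_1.\]
Some small box now holds more than $C_1$ lattice points. Subtracting one of them
from all of them, we find $\gamma\in\Gamma\setminus\CU_\sigma$ with
\begin{equation}\label{capped}
|\gamma_j|\leq2\min(r_j,s)\qquad(j\in\sigma).
\end{equation}
As $1/T\leq\min(r_j,s)\leq2r_j/p_j$, we get
\[M(T)\geq\prod_j\frac1{2\min(r_j,s)}\geq4^{-d}\prod_j\frac{p_j}{r_j}\geq
\frac{\nu(r)}{8^dC_1\prod_jr_j}.\qedhere\]
\end{proof}

Choose a smooth function $\psi\geq0$ on $V$ with integral $1$, supported where
$|\la u_j,x\ra|\leq1$ for all $j$. Put
$\widehat\psi(\xi)=\int\psi(x)\e(\la\xi,x\ra)dx$ and $\delta=T^{-d}$.

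\begin{corollary}\label{C:sum}
For $T$ large,
\[\sum_\sigma\sum_{\gamma\in\Gamma\setminus\CU_\sigma}|\widehat\psi(\delta\gamma)|\,\mu_\sigma(T,\gamma)\leq C(\log T)^dM(T).\]
\end{corollary}

\begin{proof}
The terms with $|\gamma|>T^{d+1}$ contribute $O(1)$, by the rapid decay of
$\widehat\psi$. To each other $\gamma$ assign the smallest box $\Pi(r)$ containing it with all
$r_j$ of the form $2^l/T$, $l\geq0$. Then $\mu_\sigma(T,\gamma)\leq2^d\prod r_j^{-1}$.
Only $O((\log T)^d)$ boxes occur, and Lemma \ref{L:box} applies to each.
\end{proof}

\section{The order of the remainder}\label{S:order}

The normals are still arbitrary real vectors. We use the smoothed remainder
\begin{equation}\label{smooth}
R^\delta(b)=\int_VR(b+\delta\iota(x))\psi(x)\,dx=\sum_{\gamma\in\Gamma}\widehat\psi(\delta\gamma)R_\gamma(b).
\end{equation}

\begin{theorem}\label{T:order}
Let $K\subset\ch$ be compact with nonempty interior. For all large $T$,
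\[c\,M(T)\leq\sup_{b\in TK}|R(b)|\leq C(\log T)^dM(T).\]
\end{theorem}

\begin{remark}
For $\CT=\{\emptyset\}$, the upper bound is close to the estimates of Skriganov
\cite{Sk1}, which are phrased in terms of diagonal orbits of the dual lattice.
\end{remark}

\begin{proof}
Let $b\in TK$. We define two points $b^\pm$. If $j$ is not rational, put
$b_j^\pm=b_j\pm\delta$. If $j$ is rational and $b_j\in[s,s')$ as in the definition of a cell,
choose $b_j^+=b_j^-$ in $[s+2\delta,s'-2\delta]$, within $2\delta$ of $b_j$.
For $x\in\supp\psi$, the points $b^\pm+\delta\iota(x)$ lie in $\ch$ and in the cell of $b$.
Inside a cell, a rational inequality is always satisfied by the same lattice points. Hence
\[N(b^-+\delta\iota(x))\leq N(b)\leq N(b^++\delta\iota(x)).\]
By Lemma \ref{L:lip}, $E$ has Lipschitz constant $O(T^{d-1})$ on the part of the cell where $|b|=O(T)$.
Integrating against $\psi$, we obtain
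\[R^\delta(b^-)-O(1)\leq R(b)\leq R^\delta(b^+)+O(1).\]
The upper bound follows from (\ref{smooth}), Proposition \ref{P:contour} and
Corollary \ref{C:sum}.

For the lower bound, take $\sigma$ and $\gamma\notin\CU_\sigma$ realizing $M(T)$.
Let $b_0$ be an interior point of $K$. For $j\in\sigma$ put
$h_j=\min(c_1T,1/(2|\gamma_j^\sigma|))$, with $c_1$ a small constant. Let $\Delta$ be the
product over $j\in\sigma$ of the difference operators with step $h_j$ in the variable
$b_j$. It kills every $G_\tau$ with $\tau\neq\sigma$, and $\Delta G_\sigma$ is
entire in $\xi$. So (\ref{contour}) gives
\[|\Delta R_\gamma(Tb_0)|=\frac1{D_\sigma}\prod_{j\in\sigma}
\left|\frac{\sin\pi\gamma_j^\sigma h_j}{\pi\gamma_j^\sigma}\right|
\geq\frac1{D_\sigma}\prod_{j\in\sigma}\frac{2h_j}{\pi}\geq c\,M(T),\]
a factor being read as $h_j$ when $\gamma_j^\sigma=0$. The left side is a signed
sum of $2^d$ Fourier coefficients of functions $x\mapsto R(b+\iota(x))$. For $x$ in a bounded
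fundamental domain, all the points $b+\iota(x)$ involved lie in $TK$, provided $c_1$ is
small and $T$ is large. Hence the left side is at most $2^d\sup_{TK}|R|$.
\end{proof}

We next show that the same exponent is attained along the dilates of almost
every single polytope, without translations.

\begin{theorem}\label{T:ray}
Let $\alpha=\limsup_{T\to\infty}\log M(T)/\log T$. For almost every $b\in\ch$,
\[\limsup_{t\to\infty}\frac{\log|R(tb)|}{\log t}=\alpha.\]
\end{theorem}

\begin{proof}
The inequality $\leq$ holds for every $b$ by Theorem \ref{T:order}. Suppose that
it is strict on a set which is not null. Then there are $\kappa\in(0,1/2)$, a constant $C$ and a compact
$X\subset\ch$ of positive measure such that, for each $b\in X$, we have
$|R(tb)|\leq Ct^{\alpha-\kappa}$ for almost all $t\geq1$. We will isolate one frequency of
$t\mapsto R(tb)$ and show that its amplitude is too large. Let $\eps>0$ be small.

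\medskip

\textit{Choice of a frequency.} There are arbitrarily large $T_0$, with $\sigma$ and
$\gamma\notin\CU_\sigma$, such that $\mu_\sigma(T_0,\gamma)\geq T_0^{\alpha-\eps}$.
For one of the $d+1$ values $T=T_0^{(1+3\eps)^l}$, $0\leq l\leq d$, no
$|\gamma_j^\sigma|$ lies in the interval $(T^{-1-\eps},T^{-1+\eps})$, because these intervals
are disjoint. Fix this $T$. Then
\[\mu:=\mu_\sigma(T,\gamma)\geq T^{\alpha-C_2\eps},\]
with $C_2$ depending only on $d$. In particular $|\gamma|=O(T^{d-1/2})$, and so
$\widehat\psi(\delta\gamma)=1+o(1)$. Put
\[I=\{j\in\sigma:\ |\gamma_j^\sigma|\geq T^{-1+\eps}\},\qquad\mbox{so that}\quad
\mu=T^{d-|I|}\prod_{j\in I}|\gamma_j^\sigma|^{-1}.\]

The vector $\gamma$ differs from $\sum_{j\in I}\gamma_j^\sigma u_j$ by $O(T^{-1-\eps})$. Thus for
a vertex $\tau\supset I$ we have $\gamma_j^\tau=\gamma_j^\sigma+O(T^{-1-\eps})$ if $j\in I$, and
$\gamma_j^\tau=O(T^{-1-\eps})$ otherwise. Moreover $\gamma\notin\CU_\tau$. Indeed, if $\gamma$ were in $\CU_\tau$, its
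coordinates at $\tau$ outside $I$ would vanish, being smaller than $c_0$. Then
$\supp_\sigma\gamma=I=\supp_\tau\gamma$ would belong to $\CT$.

\medskip

\textit{The terms with $\tau\supset I$.} Let $H(b)$ be the sum of these terms in
(\ref{contour}), and let $\partial_I=\prod_{j\in I}\partial/\partial b_j$. For $\xi=\gamma+z\eta$,
$|z|=\varrho$, and $|b|=O(T)$, we have $G_\tau(b,\xi)=O(\mu)$ and
\[G_\tau(b,\xi)=\frac{\partial_IG_\tau(b,\xi)}{\prod_{j\in I}2i\pi\xi_j^\tau}
=\frac{\partial_IG_\tau(b,\xi)}{\prod_{j\in I}2i\pi\gamma_j^\sigma}+O(T^{-\eps}\mu).\]
The sum of the $\partial_IG_\tau$ is $\partial_I\widehat P$, with mean value
$\partial_I\widehat P(b,\gamma)$ on the circle. This is the integral of $\e(\la\gamma,v\ra)$ over the
face of $P(b)$ indexed by $I$, for a Lebesgue measure of total mass
$\partial_I\vol(b)>0$. On that face $\gamma$ varies by $O(T^{-\eps})$. Hence, for $b\in X$ and
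$T\leq t\leq2T$,
\begin{equation}\label{cluster}
H(tb)=\e(t\la\gamma,v_\sigma(b)\ra)\,
\frac{t^{d-|I|}\,\partial_I\vol(b)}{\prod_{j\in I}2i\pi\gamma_j^\sigma}+O(T^{-\eps}\mu).
\end{equation}
Fix a smooth $w\geq0$ supported in $[1,2]$ with integral $1$. For a function $f$ on $\ch$, put
\[\mathcal Af(b)=\frac1T\int f(tb)\,\e(-t\la\gamma,v_\sigma(b)\ra)\,w(t/T)\,dt.\]
By (\ref{cluster}), $|\mathcal AH(b)|\geq c\mu$ on $X$.

\medskip

\textit{The other terms.} Insert (\ref{contour}) in (\ref{smooth}). The term indexed by
$(\gamma',\tau)$ contributes to $\mathcal AR^\delta(b)$ at most
\[C_k\,|\widehat\psi(\delta\gamma')|\,\mu_\tau(T,\gamma')\,(1+T|\ell(b)|)^{-k},\qquad
\ell(b)=\la\gamma',v_\tau(b)\ra-\la\gamma,v_\sigma(b)\ra,\]
for any $k$. This follows by integration by parts in $t$, using Proposition \ref{P:contour}(b) and $|z|=O(1/T)$.

If $\gamma'\neq\gamma$, the linear form $\ell$ has norm at least $c$, since
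$\ell(\iota(x))=\la\gamma'-\gamma,x\ra$. Then $\int_X(1+T|\ell|)^{-2}db=O(1/T)$. By Corollary
\ref{C:sum}, all these terms together have norm $O(T^{\alpha-1+\eps})$ in $L^1(X)$.

If $\gamma'=\gamma$ and $\tau\not\supset I$, the coefficient of $b_j$ in $\ell$ is $-\gamma_j^\sigma$ for
$j\in I\setminus\tau$. So $T|\ell(b)|\geq T^{\eps/2}$ outside a subset of $X$ of measure
$O(T^{-\eps/2})$. Remove these finitely many subsets and call the rest $X'$. On $X'$
the terms in question are $O(1/T)$, if $k$ is taken large.

\medskip

\textit{Conclusion.} For $T\leq t\leq2T$ we have
\[\int_X|R(tb)-R^\delta(tb)|\,db=O(\delta T^{d-1})=O(1/T).\]
For the part $N$ of $R$, only $O(T^d)$ lattice points matter, and each is affected only for $b$ in a set
of measure $O(\delta/T)$. For the part $E$, use the Lipschitz bound inside the cells. The $b$
for which $tb$ is within $\delta$ of the boundary of a cell have measure $O(\delta)$, and
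there we use $E-\vol=O(T^{d-1})$.

Finally $\mathcal AR=O(T^{\alpha-\kappa})$ on $X$. Integrating over $X'$ gives
\[c\,T^{\alpha-C_2\eps}\leq C\big(T^{\alpha-\kappa}+T^{\alpha-1+\eps}+T^{-1}\big).\]
Since $\alpha\geq0$, this is false for small $\eps$ and large $T$.
\end{proof}

\section{The algebraic case}\label{S:alg}

Now let the $u_j$ have real algebraic coordinates. We use Schmidt's subspace
theorem \cite[Chapter VI]{Sc}. It states that if $L_1,\dots,L_k$ are independent linear forms on
$\R^k$ with real algebraic coefficients and $\kappa>0$, then the nonzero $y\in\Z^k$ with
$\prod|L_j(y)|\leq|y|^{-\kappa}$ lie in finitely many proper rational subspaces,
apart from finitely many $y$. We need it in the following form.

\begin{lemma}\label{L:schmidt}
Let $y_T\in\Z^k\setminus\{0\}$ be indexed by a sequence $T\to\infty$. Suppose that $|y_T|\leq T^C$ and
$\prod|L_j(y_T)|\leq T^{-\kappa}$ with $\kappa>0$. Then some proper rational subspace contains $y_T$
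for infinitely many $T$.
\end{lemma}

For $k=1$ there is no such sequence, so the lemma is empty in that case.

\medskip

Let $(u_j)_{j\in\sigma}$ be an algebraic basis of $U$, with coordinates $\xi_j$, and let
$a\in[-1,\infty)^\sigma$. For a rational subspace $S$, put
\[\deg_a(S)=\min_B\sum_{j\in B}a_j,\]
where $B$ runs over the subsets of $\sigma$ such that $(\xi_j)_{j\in B}$ is a system of
coordinates on $S$. We say that $S$ is \textit{$a$-full} if $\deg_a(S')\leq\deg_a(S)$ for every
rational $S'\subset S$. We write $T^a=(T^{a_j})_j$.

\begin{proposition}\label{P:full}
(a) Let $\gamma_T\in\Gamma\cap\Pi(T^{a+o(1)})$ along a sequence $T\to\infty$. Then some $a$-full
rational subspace contains $\gamma_T$ for infinitely many $T$.

(b) Let $S$ be $a$-full and $\eps>0$. For all large $T$, the set $S\cap\Gamma\cap\Pi(T^{a+\eps})$ spans $S$.
\end{proposition}

\begin{remark}
This is a form of the description of successive minima by a Harder--Narasimhan
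filtration, due to Faltings and W\"ustholz \cite{FW}; see also \cite{BS}. We deduce it from Lemma
\ref{L:schmidt} for completeness.
\end{remark}

\begin{proof}
Order $\sigma$ so that $a_j$ is nondecreasing. Let $B(S)$ be the set of $j$ such that, on $S$,
the form $\xi_j$ is not a combination of the preceding ones. By the greedy algorithm,
$\deg_a(S)=\sum_{j\in B(S)}a_j$.

If $S'\subset S$, then $B(S')\subset B(S)$. For $j\in B(S)\setminus B(S')$, subtract from $\xi_j$
the combination of preceding $\xi_l$, $l\in B(S')$, that agrees with it on $S'$. The resulting
forms $L_j$ are algebraic coordinates on $S/S'$. Let $\Pi'_T\subset S/S'$ be the box
$|L_j|\leq T^{a_j}$. The product of these bounds is $T^{\deg_aS-\deg_aS'}$.

The image of $S\cap\Pi(T^a)$ in $S/S'$ lies in $C\Pi'_T$, by the ordering of the $a_j$. It also contains
$c\Pi'_T$. To see this, represent a class by the vector with $\xi_l=0$ for $l\in B(S')$. Then
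$\xi_j=L_j$ for $j\in B(S)\setminus B(S')$, and every $\xi_j$ with $j\notin B(S)$ is a combination of preceding
coordinates.

\medskip

(a) Let $S$ be a rational subspace of smallest dimension containing infinitely many terms, and keep only those
terms. If $\deg_aS'>\deg_aS$ for some rational $S'\subset S$, the images of the $\gamma_T$ in $S/S'$ satisfy
$\prod|L_j|\leq T^{-\kappa}$ for some $\kappa>0$ and large $T$. All but finitely many are nonzero.
Lemma \ref{L:schmidt} then contradicts the choice of $S$.

\medskip

(b) Suppose that the conclusion fails along a sequence. The last successive minimum of $S\cap\Pi(T^a)$
is then at least $T^\eps$. By Mahler's transference theorem \cite[Chapter VIII]{Ca}, its
product with the first minimum of the polar body is at most $(\dim S)!$. So there are
nonzero $y_T$ in the lattice dual to $S\cap\Gamma$ with $|y_T|\leq CT^{-\eps}$ on $S\cap\Pi(T^a)$.

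Let $Y\subset S^*$ be a rational subspace of smallest dimension containing infinitely many $y_T$, and let
$S'\subset S$ be its annihilator. These $y_T$ are linear forms on $S/S'$, bounded by $CT^{-\eps}$ on
$\Pi'_T$. Their coordinates in the basis $(L_j)$ of $Y$ are therefore $O(T^{-\eps-a_j})$.
As $S$ is $a$-full, the product of the coordinates is $O(T^{-\eps})$. Lemma \ref{L:schmidt} contradicts the
choice of $Y$.
\end{proof}

\begin{definition}\label{D:beta}
Let $\beta(\CT)$ be the maximum of $-\sum_{j\in\sigma}a_j$ over all vertices $\sigma$ and all
$a\in[-1,\infty)^\sigma$ for which there is an $a$-full rational subspace not contained in $\CU_\sigma$.
When $\CT$ is the family of all tame sets, we write $\beta$ for $\beta(\CT)$.
\end{definition}

Only finitely many functions $a\mapsto\deg_a(S)$ occur, and each is a minimum of linear forms
with integer coefficients. The allowed $a$ thus form a finite union of closed rational
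polyhedra, on which $-\sum a_j\leq d$. So the maximum exists and is rational. Taking
$a=0$ and $S=U$ at a vertex not in $\CT$ shows that $\beta(\CT)\geq0$.

\begin{theorem}\label{T:M}
We have $M(T)=T^{\beta(\CT)+o(1)}$ as $T\to\infty$.
\end{theorem}

\begin{proof}
Suppose that $M(T)\geq T^{\beta'}$ along a sequence, with $\beta'>0$. We may assume that $M(T)$ is realized at a fixed
$\sigma$ by some $\gamma_T\notin\CU_\sigma$. Define $a_j(T)$ by
$T^{a_j(T)}=\max(1/T,|\gamma_{T,j}|)$. Then $a_j(T)\geq-1$ and $\sum a_j(T)\leq-\beta'$, so a subsequence converges
to some $a$. Proposition \ref{P:full}(a) gives an $a$-full subspace which is not contained in
$\CU_\sigma$. Hence $\beta'\leq\beta(\CT)$.

Conversely, let $\sigma$, $a$ and $S$ realize $\beta(\CT)$. By Proposition \ref{P:full}(b), for all large $T$ there are
lattice vectors $\theta_0,\dots,\theta_{k-1}\in\Pi(T^{a+\eps})$ forming a basis of $S$. A proper
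subspace of $S$ contains $\sum_ls^l\theta_l$ for fewer than $k$ integers $s$. So for some
bounded $s$ this vector $\gamma$ is outside $\CU_\sigma$. It satisfies
$\mu_\sigma(T,\gamma)\geq cT^{\beta(\CT)-d\eps}$.
\end{proof}

Theorem \ref{T:second} follows from Theorems \ref{T:order}, \ref{T:ray} and \ref{T:M}.

\medskip

For $\CT=\{\emptyset\}$ the linear program can be solved. Put $I_s=\{j\in\sigma:a_j>s\}$.
The greedy description of $B(S)$ shows that $|B(S)\cap I_s|=\dim(S\cap U_{I_s})$. Therefore
\begin{equation}\label{layer}
\deg_a(S)=-\dim S+\int_{-1}^\infty\dim(S\cap U_{I_s})\,ds,\qquad
\sum_ja_j=-d+\int_{-1}^\infty|I_s|\,ds.
\end{equation}

\begin{lemma}\label{L:LP}
Let $P$ be an algebraic polytope. Suppose that every nonzero $U_{I_s}$ with $s\geq-1$ is of the form $U_F$
for a face $F$ of $P$. If there is a nonzero $a$-full subspace, then $-\sum a_j\leq\omega(P)$.

If $P$ is simple, then $\beta(\{\emptyset\})=\omega(P)$.
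\end{lemma}

\begin{proof}
Let $S\neq0$ be $a$-full, so that $\deg_a(S)\geq0$. By (\ref{omega}),
\[(d-\omega(P))\dim(S\cap U_{I_s})\leq|I_s|\dim S\quad\mbox{for all }s\geq-1.\]
Integrating and using (\ref{layer}), we get $d-\omega(P)\leq d+\sum a_j$. This is the first
assertion. For simple $P$ it gives $\beta(\{\emptyset\})\leq\omega(P)$.

For the reverse inequality, let $U_F=U_I$ and $S$ realize $\omega(P)$, and choose a vertex $\sigma\supset I$. Put
\[a_j=-1+\frac{\dim S}{\dim(S\cap U_I)}\quad(j\in I),\qquad a_j=-1\quad(j\in\sigma\setminus I).\]
Then $-\sum a_j=\omega(P)$, and $\deg_a(S)=0$ by (\ref{layer}). A nonzero rational subspace of largest degree thus has degree
at least $0$, and so it is $a$-full.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $\CT=\{\emptyset\}$. Part (b) follows from Theorems \ref{T:ray} and \ref{T:M} and Lemma
\ref{L:LP}. For (c), write $P=P(b_0)$. Since $n=d+1$, the set
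$K=\{tb_0+\iota(x):1\leq t\leq2,\ |x|\leq1\}$ has nonempty interior, and Theorem \ref{T:order} applies to it.

It remains to prove (a), where $P$ need not be simple. Choose a scalar product on $V$, and let $|\gamma|_F$ be the
norm of the restriction of $\gamma$ to the direction of a face $F$. The integral of
$\e(\la\gamma,v\ra)$ over $tF$ is $O(t^{\dim F})$. By the divergence theorem, it is also at most
$|\gamma|_F^{-1}$ times the sum of the absolute values of the integrals over the facets of $tF$. We use the first bound when $|\gamma|_F\leq1/t$
and the second otherwise. By induction on the dimension, for $t=O(T)$,
\[\Big|\int_{tP}\e(\la\gamma,v\ra)\,dv\Big|\leq
C\sum_{F_0\subset\cdots\subset F_d=P}\ \prod_{j=1}^d\min\big(T,|\gamma|_{F_j}^{-1}\big),\]
the sum being over the complete flags of faces.

Fix a flag. Choose an algebraic basis $u_1,\dots,u_d$ of $U$ such that $U_{F_j}$ is spanned by
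$u_{j+1},\dots,u_d$. Then $|\gamma|_{F_j}$ is comparable to $\max_{l\leq j}|\gamma_l|$. Let
\[\mu'(T,\gamma)=\prod_{j=1}^d\min\Big(T,\big(\max_{l\leq j}|\gamma_l|\big)^{-1}\Big),\qquad
M'(T)=\max_{\gamma\in\Gamma\setminus\{0\}}\mu'(T,\gamma).\]
Apply the second case of the proof of Lemma \ref{L:box}, with $\CU_\sigma=\{0\}$, to a box with
$1/T\leq r_1\leq\dots\leq r_d$. The bounds (\ref{capped}) are again nondecreasing in $j$, so we get
$\nu(r)\leq CM'(T)\prod r_j$. The proof of Corollary \ref{C:sum}, using only such boxes, gives
\[\sum_{\gamma\neq0}|\widehat\psi(\delta\gamma)|\,\mu'(T,\gamma)\leq C(\log T)^dM'(T).\]
Next repeat the first paragraph of the proof of Theorem \ref{T:M}, with
$T^{a_j(T)}=\max(1/T,\max_{l\leq j}|\gamma_{T,l}|)$. The limit $a$ is nondecreasing, so every nonzero
$U_{I_s}$ is one of the $U_{F_j}$. Lemma \ref{L:LP} yields $M'(T)\leq T^{\omega(P)+o(1)}$.

Finally, we may assume that $0$ is interior to $P$. Take $T=t$. For $y\in\supp\psi$ we have
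\[(t-C\delta)P+\delta y\subset tP\subset(t+C\delta)P+\delta y.\]
Translate by $x$, count lattice points and integrate against $\psi(y)$. The volumes differ from $t^d\vol(P)$ by $O(1)$, and
the nonzero Fourier modes contribute $O(t^{\omega(P)+\eps})$ by the bounds above.
\end{proof}

\section{Examples}\label{S:ex}

We first return to the problem of Hardy and Littlewood. Let
$\operatorname{Td}(z)=z/(1-e^{-z})$.

\begin{corollary}\label{C:simplex}
Let $w_1,\dots,w_d$ be positive algebraic numbers spanning a $\Q$-vector space of dimension $k\geq2$. Then
\[\#\Big\{x\in\Z_{\geq0}^d:\ \sum_jw_jx_j\leq t\Big\}
=\prod_{j=1}^d\operatorname{Td}\Big(w_j\frac{\partial}{\partial t}\Big)\,\frac{t^d}{d!\,w_1\cdots w_d}+O(t^{d-k+\eps}).\]
The error is not $o(t^{d-k})$, and no continuous main term makes it so.
\end{corollary}

\begin{remark}
The case $k=d$ of linearly independent weights is the one considered in \cite{Bo}, and it is within the
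scope of \cite{Sk2}. We do not claim that case as new.
\end{remark}

\begin{proof}
The normals are $u_j=-e_j$ for $1\leq j\leq d$, and $u_0=(w_1,\dots,w_d)$. Let $\CT$ be the family of all tame sets.
It contains every subset of $\{1,\dots,d\}$.

Consider the vertex $\sigma$ which omits the index $l\geq1$. There, $\gamma=(q_1,\dots,q_d)\in\Z^d$ has coordinates
\[\gamma_0=q_l/w_l,\qquad\gamma_j=q_l\theta_j-q_j,\qquad\mbox{where }\theta_j=w_j/w_l.\]
Suppose $q_l\neq0$, and let $I=\supp_\sigma\gamma$. Some $\theta_j$ is irrational, and this $j$ lies in $I$. On $\Gamma_I$, the
$j$-th coordinate takes both an irrational value and the value $1$. So $I$ is not tame.
Hence $\gamma\notin\CU_\sigma$ exactly when $q_l\neq0$, and only subsets of $\{1,\dots,d\}$ contribute to $E$.

For those subsets, $B_{I,\m}$ is a product of one-dimensional series. Its value at $b_1=\dots=b_d=0$ is
$\prod_j(-B_{m_j}/m_j!)$, where the $B_m$ are the Bernoulli numbers and $B_1=-1/2$. Also
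$\vol(b)=(b_0+\sum w_jb_j)^d/(d!\prod w_j)$. Thus $E(t,0,\dots,0)$ is the stated polynomial.

Choose $k-1$ of the $\theta_j$ which, together with $1$, are linearly independent over $\Q$. By Schmidt's theorem
\cite[Chapter VI]{Sc}, the product of the distances $\|q\theta_j\|$ to $\Z$ over these $j$ is at least
$c|q|^{-1-\eps}$ for every integer $q\neq0$. Each of the other $d-k$ factors of $\mu_\sigma$ is at most $T$. So
$\mu_\sigma(T,\gamma)\leq CT^{d-k}|q_l|^\eps$. For $|q_l|>T^d$ we have instead $\mu_\sigma(T,\gamma)=O(1/T)$. Therefore
$M(T)=O(T^{d-k+d\eps})$, and Theorem \ref{T:order} gives the estimate.

On the at least $ct^d$ points counted, $\sum w_jx_j$ takes only $O(t^k)$ values. So the counting function has
a jump of size at least $ct^{d-k}$ in $[0,t]$. This proves the last assertion.
\end{proof}

We now determine which exponents occur in Theorem \ref{T:main}.

\begin{proposition}\label{P:spectrum}
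If $d\leq4$, then $\omega(P)$ is an integer. Every positive rational number equals $\omega(P)$ for some
algebraic simplex $P$, and $1/2$ occurs in dimension $5$.
\end{proposition}

\begin{proof}
In (\ref{omega}), put $h=\dim(S\cap U_F)$. If the fraction is not an integer, then $h\geq2$ and both $\dim U_F$ and
$\dim S$ exceed $h$. The fraction is then at least $(h+1)^2/h\geq9/2$. This proves the first assertion.

Let $p,q$ be positive integers. Choose $k\geq q$ such that $q$ divides $k+p$, and put $d=k+(k+p)/q$. Fix a rational subspace $S_0$ of dimension
$k$. Consider the family of tuples $(u_1,\dots,u_{d+1})$ such that the images of $u_1,\dots,u_{q+1}$ in $U/S_0$ span at most
a line. We parametrize it by writing these images as $s_jz$, all other coordinates being free.

Choose real algebraic values of the parameters at which no nonzero rational polynomial of degree at most $2d$ vanishes.
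The numbers $\zeta^{(2d+1)^l}$, $l=0,1,\dots$, will do, for $\zeta$ real algebraic of large degree. For every rational
$S$ and every $J$, the dimension of $S+U_J$ is then the largest possible in the family, since it is detected by minors
of degree at most $2d$. In particular any $d$ of the $u_j$ are independent. After changes of sign, they are the outer normals
of a simplex $P$, whose spaces $U_F$ are the $U_J$ with $1\leq|J|\leq d$.

Fix $J$ and put $f(S)=\dim(S\cap U_J)$. We use a standard submodularity argument, as in \cite{ABRS}. Since
\[f(S_1+S_2)+f(S_1\cap S_2)\geq f(S_1)+f(S_2),\]
the nonzero rational subspaces maximizing $f(S)/\dim S$ are closed under sums. So there is a largest one. The family is
invariant under the rational linear automorphisms preserving $S_0$. By the choice of parameters, so is $f$. The largest
maximizer is therefore $S_0$ or $U$.

For $S=U$, the fraction in (\ref{omega}) equals $d$. For $S=S_0$, let $j=|J\cap\{1,\dots,q+1\}|$ and $l=|J|-j$. Then
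\[f(S_0)=|J|-\min\big(d-k,\ \min(j,1)+l\big).\]
Assume $f(S_0)>0$. If the minimum is $d-k$, the fraction is $|J|k/(|J|-d+k)\geq d$. Otherwise $f(S_0)=j-1$, and the fraction is
$(j+l)k/(j-1)$. Its least value is $(q+1)k/q$, attained for $j=q+1$ and $l=0$; this choice falls in the second case because $d-k\geq2$. Hence
\[\omega(P)=d-\frac{(q+1)k}{q}=\frac pq.\]
The choice $p=1$, $q=2$, $k=3$ gives $d=5$.
\end{proof}

The value $0$ is attained by any triangle whose sides have irrational algebraic slopes.

\begin{example}
In the five-dimensional simplex above, let $F$ be the triangle with $U_F$ spanned by $u_1,u_2,u_3$. The plane
$U_F\cap S_0$ is irrational inside the three-dimensional rational space $S_0$. By Minkowski's theorem there is a nonzero
$\gamma\in\Gamma\cap S_0$ of length $O(T^{1/2})$ within $1/T$ of this plane. At a vertex of $F$, two coordinates of $\gamma$ are $O(1/T)$
and three are $O(T^{1/2})$. So $\mu_\sigma(T,\gamma)\geq cT^2\cdot T^{-3/2}=cT^{1/2}$. By Theorem \ref{T:main}, no other
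frequency, and no combination of frequencies, gives a larger exponent.
\end{example}

\end{document}
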